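\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=23cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\calk}{\mathcal K}
\newcommand{\Ht}{\calh^{\mathrm{(t)}}}
\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{Generalized McCool groups of\\ toral relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

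\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a toral relatively hyperbolic group. We prove that the stabilizer in $\Out(G)$ of finitely many conjugacy classes of relatively quasiconvex subgroups is of type VF. So is the stabilizer of a splitting of $G$ over relatively quasiconvex subgroups. Guirardel and Levitt proved both statements for abelian subgroups, and Bestvina, Feighn and Handel proved the first one for free groups.

If $G$ is one-ended, or is a limit group, all finitely generated subgroups are allowed. This is false in general: there is a torsion-free hyperbolic group with a finitely generated subgroup whose stabilizer is not finitely generated.
\end{abstract}

\section{Introduction}

A homeomorphism of a surface may be required to be the identity on a subsurface, or only to map the subsurface to itself. Both conditions make sense for automorphisms of an arbitrary group.

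\begin{dfn}
Let $\calh$ and $\calk$ be families of subgroups of a group $G$. An outer automorphism belongs to $\Out(G;\Ht,\calk)$ if each $H\in\calh$ is fixed pointwise by one of its representatives, and each $K\in\calk$ is mapped onto itself by one of its representatives.

When $\calk$ is empty this is the \emph{McCool group} $\Mc(\calh)$. When $\calh$ is empty we write $\Out(G;\calk)$; following \cite{BFH23}, we call it a \emph{generalized McCool group}. If $G$ acts minimally on a simplicial tree $T$, the stabilizer of $T$ in $\Out(G)$ is denoted by $\Out(T)$.
\end{dfn}

A group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if a subgroup of finite index does. For $G$ free, the stabilizer of finitely many conjugacy classes of elements is finitely presented \cite{Mc}, and in fact of type VF \cite{CV}. Bestvina, Feighn and Handel \cite{BFH23} extended this to $\Out(F_n;\calk)$, for $\calk$ a finite family of finitely generated subgroups. Finite presentability of these groups is due to Gersten and Kalajd\v{z}ievski.

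Now let $G$ be \emph{toral relatively hyperbolic}, that is, torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups. Guirardel and Levitt \cite{GL} proved that $\Out(G;\Ht,\calk)$ is of type VF if $\calk$ is a finite family of \emph{abelian} subgroups, and that $\Out(T)$ is of type VF if $T$ has \emph{abelian} edge stabilizers. Their Corollary 6.3 gives the same conclusion for the intersection of these two groups, provided that the groups of $\calh\cup\calk$ are elliptic in $T$. Malnormal quasiconvex subgroups of hyperbolic groups are studied in \cite{GL2}, and there are related finiteness theorems for right-angled Artin groups \cite{Ab} and free-by-cyclic groups \cite{AGHW}.

Our main results remove the commutativity and ellipticity assumptions. Throughout, \emph{quasiconvex} means relatively quasiconvex. Abelian subgroups are quasiconvex.

\begin{thm}\label{main}
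Let $G$ be a toral relatively hyperbolic group, $\calh$ any family of subgroups, and $\calk$ a finite family of quasiconvex subgroups. Then $\Out(G;\Ht,\calk)$ is of type VF.
\end{thm}

\begin{thm}\label{trees}
With $G,\calh,\calk$ as above, let $T_1,\dots,T_n$ be minimal simplicial $G$-trees with quasiconvex edge stabilizers. Then each $\Out(T_i)$ is of type VF, and so is
\[\Out(T_1)\cap\dots\cap\Out(T_n)\cap\Out(G;\Ht,\calk).\]
\end{thm}

One would like to assume only finite generation, as for free groups. This is often possible, but not always.

\begin{thm}\label{fg}
If $G$ is a one-ended toral relatively hyperbolic group, or a limit group, then Theorems \ref{main} and \ref{trees} hold with ``finitely generated'' in place of ``quasiconvex''.
\end{thm}

\begin{prop}\label{cex}
There exist a torsion-free hyperbolic group $G$, a finitely generated subgroup $\hat K$, and a one-edge splitting $T$ of $G$ over a finitely generated subgroup, such that neither $\Out(G;\{\hat K\})$ nor $\Out(T)$ is finitely generated.
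\end{prop}

\begin{rem*}
The other hypotheses cannot be dropped either. If $\calk$ is the infinite family of kernels of all maps from $F_3$ to groups of prime order, then $\Out(F_3;\calk)$ contains the Torelli group with index $2$, so it is not finitely presented \cite{KM} (compare \cite[Section 2]{BFH23}). As noted in \cite{GL}, the existence of a hyperbolic group which is not residually finite implies that of a hyperbolic group $G$, with torsion, such that $\Out(G)$ is not of type VF. A non-residually finite example is given in the preprint \cite{OA}. We do not decide whether type $F_\infty$ survives in the presence of torsion.
\end{rem*}

All the positive results come from one statement, whose generality is needed for the induction. Let $G$ act on a graph $X$, possibly disconnected, with finitely many orbits of vertices and edges. Let $\Out(X)\subset\Out(G)$ consist of the classes of those $\alpha$ for which $X$ has an $\alpha$-equivariant automorphism acting trivially on $X/G$.

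\begin{thm}\label{graph}
Let $G$ be toral relatively hyperbolic. Then $\Out(X)$ is of type VF in each of the following cases:
\begin{enumerate}
\item all vertex and edge stabilizers of $X$ are quasiconvex;
\item $G$ is one-ended, and all these stabilizers are non-trivial and finitely generated.
\end{enumerate}
\end{thm}

\begin{cor}\label{aut}
Let $G$ be toral relatively hyperbolic. Given finitely many cosets $g_jK_j$ of quasiconvex subgroups, the group of $\alpha\in\Aut(G)$ mapping each $g_jK_j$ onto itself is of type VF. If $K$ is quasiconvex, the group of outer automorphisms of $K$ which extend to $G$ is of type $F_\infty$.
\end{cor}

The last assertion concerns a question of Calegari, answered in \cite{GL2} for malnormal quasiconvex subgroups of hyperbolic groups and in \cite{BFH23} for free groups (with the stronger conclusion VF).

The proofs in \cite{GL} use splittings in which the groups of $\calk$ are elliptic, and for non-abelian groups there may be no such splitting. Instead we find a tree which is virtually invariant under $\Out(X)$, and we cut $X$ into pieces along it. For one-ended groups this tree refines the JSJ tree. For free products it comes from an arational $\mathbb R$-tree provided by a theorem of Guirardel and Horbez \cite{GH22}.

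This last construction borrows three ideas: maximal intersections of conjugates \cite{AGM}, transverse coverings \cite{Gu}, and the rigidity of subgroups invariant under a fully irreducible automorphism \cite{BFH97}. Coverings by minimal subtrees are also used in \cite{AGHW}.

Section \ref{spread} explains how to cut and reassemble $X$. Theorem \ref{graph} is proved in Section \ref{clas}, and the remaining statements in Section \ref{other}.

\section{Preliminaries}

From now on $G$ is a non-trivial toral relatively hyperbolic group. Commutation is transitive on non-trivial elements, and maximal abelian subgroups are finitely generated and malnormal. In particular, virtually abelian subgroups are abelian. We write $N(K)$ for the normalizer of $K$, $Z(K)$ for its center, and $G_x$ for the stabilizer of a point $x$.

\subsection{Quasiconvex subgroups and finiteness}

We use the following standard facts.

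\begin{enumerate}
\item[(Q1)] A subgroup of $G$ is quasiconvex if and only if it is finitely generated and undistorted. Finite intersections of quasiconvex subgroups are quasiconvex. Quasiconvex subgroups are toral relatively hyperbolic \cite{Hr}, hence of type F \cite{Da1}.

\item[(Q2)] Let $K\ne1$ be quasiconvex. If $K$ is abelian, $N(K)$ is the maximal abelian subgroup containing it. Otherwise $N(K)/K$ is finite. (Indeed $N(K)$ acts properly on the truncated convex hull of the limit set of $K$, on which $K$ acts cocompactly \cite{Hr}.)

\item[(Q3)] If a finitely generated group acts cocompactly on a tree with finitely generated edge stabilizers, then vertex stabilizers are finitely generated. They are undistorted if edge stabilizers are. In particular, if $G$ acts on a tree with abelian edge stabilizers and $K\subset G$ is finitely generated, every $K\cap G_v$ is finitely generated.
\end{enumerate}

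Type F is stable under extensions and passes to subgroups of finite index \cite{Ge}. So a group is of type VF if it maps onto a group of type VF with kernel of type F. The kernel being VF would not be enough \cite[Remark 3.3]{GL}, and this accounts for some care below.

\begin{thm}[Guirardel--Levitt]\label{gl}
Let $G$ be toral relatively hyperbolic.
\begin{enumerate}
\item Every $\Mc(\calh)$ is the stabilizer of a finite set of conjugacy classes of elements, and is of type VF \cite[Corollary 1.6, Theorem 1.3]{GL}. In particular $\Out(G)$ is virtually torsion-free.
\item If $G=G_1*\dots*G_k*F_p$ and $\mathcal G=\{G_i\}$, then $\Out(G;\mathcal G)$ has a subgroup of finite index whose intersection with $\Mc(\mathcal G)$ is of type F \cite[Proposition 3.7]{GL}.
\end{enumerate}
\end{thm}

\subsection{Hypergraphs}

A \emph{hypergraph} is a $G$-set $X$ with finitely many orbits, partitioned invariantly into \emph{vertices} and \emph{hyperedges}. Each hyperedge $r$ has a finite list of vertices $y_1(r),\dots,y_m(r)$, its \emph{endpoints}, and $y_i(gr)=gy_i(r)$. A graph as in Theorem \ref{graph} becomes a hypergraph once its edges are oriented (after subdivision if there are inversions, which changes $\Out(X)$ only by finite index).

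Let $\A(X)$ be the group of pairs $(\alpha,f)$, where $\alpha\in\Aut(G)$ and $f$ is a permutation of $X$ which preserves each orbit, commutes with the maps $y_i$, and satisfies $f(gx)=\alpha(g)f(x)$. Its image in $\Out(G)$ is $\Out(X)$. The group $G$ maps onto a normal subgroup of $\A(X)$, which we also denote by $G$.

The letter $\A$ will denote a subgroup of finite index of $\A(X)$ containing $G$. We shrink it whenever convenient. An object on which $\A$ acts is \emph{periodic} if its $\A$-orbit consists of finitely many $G$-orbits. For an element or a subgroup of $G$, this says that its conjugacy class has finite orbit under $\Out(X)$.

Points with trivial stabilizer need a normal form. Call two free orbits adjacent if a hyperedge in one has an endpoint in the other. A \emph{cluster} is the union of the orbits in a connected component of this relation. Fix a point $z$ in a cluster $C$. Starting from $z$ and following a spanning tree of incidences, choose a base point $z_\nu$ in each orbit of $C$. Every endpoint of a base hyperedge either has the form $cz_\nu$, or is a vertex with non-trivial stabilizer. This gives finitely many elements $c_i\in G$ and vertices $y_j$, with the following property.

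\begin{enumerate}
\item[$(*)$] Let $(\alpha,f)$ be an automorphism of the union of the non-free orbits, and let $a\in G$. Then $f$ extends to $C$ with $f(z)=az$ if and only if $\alpha(c_i)=ac_ia\m$ and $f(y_j)=ay_j$ for all $i,j$. The extension is unique, given by $f(gz_\nu)=\alpha(g)az_\nu$.
\end{enumerate}

We say that $X$ is \emph{reduced} if all vertices have non-trivial stabilizer, and $\bigcap_i G_{y_i(r)}=1$ for every hyperedge $r$ with $G_r=1$.

\begin{lem}\label{red}
If $X$ has quasiconvex stabilizers, there is a reduced hypergraph $X'$ with quasiconvex stabilizers such that $\Out(X)$ has finite index in $\Out(X')$.
\end{lem}

\begin{proof}
Treat each cluster $C$ as follows. Discard the trivial $c_i$, and add a vertex orbit $G/\grp{c_i}$ for each of the others. Let $K$ be the intersection of all the groups $\grp{c_i}$ and $G_{y_j}$. Replace $C$ by one orbit of hyperedges $G/K$, the endpoints of the base hyperedge $r$ being the $y_j$ and the cosets $\grp{c_i}$. The resulting $X'$ is reduced, and $\Out(X)\subset\Out(X')$ by $(*)$.

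If $(\alpha,f')\in\A(X')$ and $f'(r)=ar$, then $\alpha(c_i)=ac_i^{\pm1}a\m$. The signs define a homomorphism from $\A(X')$ to a finite group. By $(*)$, its kernel maps into $\Out(X)$.
\end{proof}

\begin{lem}\label{pointed}
Let $X$ have quasiconvex stabilizers, and let $E\subset X$ be a non-empty union of free orbits, viewed as a $G$-set. If $\Out(X)$ is of type VF, so is the image of $\A(X)$ in $\A(E)/G$.
\end{lem}

\begin{proof}
Let $B=\{f\mid(\id,f)\in\A(X)\}$, and let $W$ be the group of permutations of $E$ induced by $B$. The image maps onto $\Out(X)$ with kernel $W/Z(G)$, so we show that this kernel is of type F. Let $z_1,\dots,z_d$ represent the orbits in $E$. If $G$ is abelian, the kernel embeds into the free abelian group $G^d/G$. Assume therefore that $Z(G)=1$.

Let $B_i\subset B$ be the subgroup fixing $z_1,\dots,z_{i-1}$. Then $W$ is an iterated extension of the groups
\[W_i=\{g\in G\mid gz_i\in B_iz_i\},\]
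and it suffices to show that these are quasiconvex.

Let $B'\lhd B$ be the subgroup fixing all points with non-trivial stabilizer, and define $W_i'\lhd W_i$ using $B_i\cap B'$ instead of $B_i$. If the cluster of $z_i$ contains some $z_j$ with $j<i$, then $W_i=1$. Otherwise, by $(*)$, the group $W_i'$ is a finite intersection of vertex stabilizers and centralizers, so it is quasiconvex. If $W'_i\neq1$, then $W_i\subset N(W_i')$ is quasiconvex by (Q2). Finally, $B/B'$ embeds into a finite product of groups $N(G_x)/G_x$ with $G_x\ne1$, so it is virtually abelian. Thus $W_i$ is abelian if $W_i'=1$.
\end{proof}

\section{Spreading a hypergraph over a tree}\label{spread}

In this section $X$ is a reduced hypergraph with finitely generated stabilizers. The group $G$ acts without inversion on a simplicial tree $S$. The quotient $\Gamma=S/G$ is finite, but the action need not be minimal. We assume that distinct vertices have distinct stabilizers, so that $S$ has at most one $\alpha$-equivariant automorphism for a given $\alpha\in\Aut(G)$. If there is one, we say that $\alpha$ \emph{preserves} $S$. We assume that $\A$ preserves $S$ and acts trivially on $\Gamma$.

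We write $E_v$ for the set of edges with origin $v$, and $\Inc_v$ for the family of their stabilizers.

\subsection{Spreads and gluing}\label{sglue}

\begin{dfn}
A \emph{spread} assigns to each $x\in X$ a non-empty subtree $S_x\subset S$. We require that $S_{ax}=aS_x$ for $a\in\A$, that $S_x/G_x$ be finite, and that $S_r\subset S_y$ whenever $y$ is an endpoint of $r$.
\end{dfn}

Suppose that subtrees $U_x$ satisfy the first two conditions. Put $S_r=U_r$ for a hyperedge $r$. For a vertex $y$, let $S_y$ be the convex hull of $U_y$ and of the trees $U_r$, where $r$ has $y$ as an endpoint. These hyperedges $r$ form finitely many $G_y$-orbits, so we obtain a spread.

When $G_x$ is not elliptic, $U_x$ will always be its minimal subtree. When $G_x$ is elliptic and non-trivial, $U_x$ will be a preferred fixed vertex. When $G_x=1$, so that $x$ is a hyperedge $r$, it suffices to find a vertex fixed by the stabilizer $\A_r$, and to translate it along the orbit $Gr$. The group $\A_r$ fixes the endpoints $y_i$ of $r$, so it preserves
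\[I_r=\bigcap_iU_{y_i}.\]
If $I_r$ is empty, two of the trees $U_{y_i}$ are disjoint, and $\A_r$ fixes the bridge between them pointwise.

Now fix a spread. For $s$ a vertex or an edge of $S$, let $X_s=\{x\mid s\subset S_x\}$. It consists of finitely many $G_s$-orbits. Let $\A^*$ be the group of all $(\alpha,f)\in\A(X)$ such that:
\begin{itemize}
\item $\alpha$ preserves $S$, acts trivially on $\Gamma$, and maps $S_x$ to $S_{f(x)}$;
\item the $G$-orbit of each pair $(x,s)$ is preserved, for $s$ a vertex or an oriented edge of $S_x$.
\end{itemize}
It has finite index in $\A(X)$. Its image $A^*\subset\Out(G)$ therefore has finite index in $\Out(X)$.

The \emph{local graph} $Z_v$ at a vertex $v$ has vertex set $X_v\sqcup E_v$. It has an edge from $r$ to $y_i(r)$ for each hyperedge $r\in X_v$ and each $i$. It also has an edge $(x,e)$ from $x$ to $e$ for each $e\in E_v$ and $x\in X_e$. The group $G_v$ acts on $Z_v$ with finitely many orbits. Stabilizers are quasiconvex if those of $X$ and $S$ are. We put
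\[L_v=\A(Z_v)/G_v,\qquad O_e=\A(X_e)/G_e,\]
where $X_e$ is viewed simply as a $G_e$-set.

Every element of $L_v$ has a representative fixing a given $e\in E_v$. Restricting it to $G_e$ and $X_e$ defines a homomorphism $\sigma_{v,e}:L_v\to O_e$. Up to canonical isomorphism, $L_v$ and $O_e$ depend only on the images of $v$ and $e$ in $\Gamma$. Restriction also defines maps $\A^*\to L_v$ and $\rho_v:A^*\to\Out(G_v)$.

\begin{lem}\label{glue}
A family $(\lambda_v)\in\prod_{v\in\Gamma}L_v$ comes from an element of $\A^*$ if and only if $\sigma_{v,e}(\lambda_v)=\sigma_{w,e}(\lambda_w)$ for every edge $e=vw$ of $\Gamma$.
\end{lem}

\begin{proof}
The condition is clearly necessary. For the converse we follow the usual construction of automorphisms of a graph of groups \cite{Ba,Le}.

Lift each vertex $v$ of $\Gamma$ to $S$, keeping its name. For each oriented edge $\eps$ of $\Gamma$ with origin $v$, choose a lift $e_\eps\in E_v$. Choose $t_\eps\in G$ sending $e_{\bar\eps}$ to the reverse of $e_\eps$, with $t_{\bar\eps}=t_\eps\m$. The fundamental groupoid $\Pi$ of the graph of groups is generated by the groups $G_v$ and the edges $\eps$. The relations are $\bar\eps=\eps\m$, and $\eps g\eps\m=t_\eps gt_\eps\m$ for $g\in G_{e_{\bar\eps}}$. Sending $\eps$ to $t_\eps$ identifies $G$ with the group of loops at a base vertex $v_0$.

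Since each $S_x$ is connected, $X$ is the set of pairs $(p,x)$, with $p\in\Pi$ a path from $v_0$ to some $v$ and $x\in X_v$, modulo the relations
\[(pg,x)\sim(p,gx)\quad(g\in G_v),\qquad (p\eps,x)\sim(p,t_\eps x)\quad(x\in X_{e_{\bar\eps}}).\]

Represent $\lambda_v$ by $(\alpha_v,f_v)$. For $\eps$ going from $v$ to $w$, choose $\gamma_\eps\in G_v$ such that $\gamma_\eps\m f_v$ fixes $e_\eps$. By assumption, we may multiply the $\gamma_\eps$ by elements of the edge groups so that $t_\eps$ conjugates the action of $\gamma_{\bar\eps}\m(\alpha_w,f_w)$ on $(G_{e_{\bar\eps}},X_{e_{\bar\eps}})$ to the action of $\gamma_\eps\m(\alpha_v,f_v)$ on $(G_{e_\eps},X_{e_\eps})$.

The formulas $\alpha|_{G_v}=\alpha_v$ and $\alpha(\eps)=\gamma_\eps\eps\gamma_{\bar\eps}\m$ then define an automorphism of $\Pi$, hence automorphisms of $G$ and of $S$. The map $f(p,x)=(\alpha(p),f_v(x))$ respects the first relation. It respects the second because
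\[(\alpha(p)\gamma_\eps\eps\gamma_{\bar\eps}\m,f_wx)\sim(\alpha(p)\gamma_\eps,t_\eps\gamma_{\bar\eps}\m f_wx)=(\alpha(p)\gamma_\eps,\gamma_\eps\m f_vt_\eps x)\sim(\alpha(p),f_vt_\eps x).\]
So $f$ is an $\alpha$-equivariant permutation of $X$. It commutes with the endpoint maps, because a hyperedge and its endpoints lie in a common $X_v$. By construction $(\alpha,f)$ belongs to $\A^*$ and induces the $\lambda_v$.
\end{proof}

Let $e_1,\dots,e_k$ represent the $G_w$-orbits in $E_w$, and let $\sigma_w:L_w\to\prod_jO_{e_j}$ be the product map.

\begin{lem}\label{finite}
Assume that $G_w$ is finitely generated and $X_w$ is finite.
\begin{enumerate}
\item The image of $\ker\sigma_w$ in $\Out(G_w)$ is a subgroup of finite index of $\Mc(\Inc_w)$.
\item If the groups $G_{e_j}$ are cyclic, or if $G_w=G_{e_1}*\dots*G_{e_k}*F_p$, then the image of $\sigma_w$ has finite index.
\end{enumerate}
\end{lem}

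\begin{proof}
Let $N$ be the kernel of the action of $G_w$ on $X_w$. Suppose that $\beta\in\Aut(G_w)$ induces the identity on $G_w/N$, and that $\beta(G_{e_j})=\gamma_jG_{e_j}\gamma_j\m$ with $\gamma_j\in N$. The identity of $X_w$, together with $ge_j\mapsto\beta(g)\gamma_je_j$, is then a $\beta$-equivariant automorphism of $Z_w$. Its image in $O_{e_j}$ acts trivially on $X_{e_j}$, and acts on $G_{e_j}$ by $g\mapsto\gamma_j\m\beta(g)\gamma_j$.

The tuples $(\beta,\gamma_1,\dots,\gamma_k)$ such that $\beta$ is conjugation by $\gamma_j$ on $G_{e_j}$ form a group, which maps onto $\Mc(\Inc_w)$. As $G_w/N$ is finite, those satisfying the conditions above form a subgroup of finite index. They give elements of $\ker\sigma_w$, and the first assertion follows.

If $G_{e_j}$ is cyclic, $O_{e_j}$ is finite. In the free product case, take $\gamma_j=1$ and $\beta=\beta_1*\dots*\beta_k*\id$, where $\beta_j\in\Aut(G_{e_j})$ is trivial modulo $N\cap G_{e_j}$. The classes of the pairs $(\beta_j,\id)$ form a subgroup of finite index of $O_{e_j}$.
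\end{proof}

\subsection{Admissible trees}

\begin{dfn}
The tree $S$ is \emph{admissible} if it is bipartite, with \emph{central} and \emph{outer} vertices, it has at least one central vertex, and:
\begin{itemize}
\item edge stabilizers are non-trivial and quasiconvex;
\item the stabilizer of a central vertex is non-abelian and fixes no edge;
\item distinct edges at a central vertex have stabilizers with trivial intersection.
\end{itemize}
\end{dfn}

In such a tree, the fixed set of a non-trivial elliptic subgroup either contains exactly one outer vertex, or is a single central vertex. We call this vertex the \emph{preferred} fixed vertex. It follows that distinct vertices have distinct stabilizers. Moreover, a central vertex $w$ and an outer vertex $u$ are adjacent if and only if $G_w\cap G_u\neq1$.

The next lemma is a case of the description of twists in \cite{Le}.

\begin{lem}\label{twist}
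If $S$ is admissible, the kernel of $\rho=\prod_{v\in\Gamma}\rho_v$ is free abelian of finite rank.
\end{lem}

\begin{proof}
Let $\alpha$ represent an element of the kernel. For each vertex $v$, choose $g_v$ such that $\alpha v=g_vv$ and $\alpha$ is conjugation by $g_v$ on $G_v$. We may arrange that $g_{kv}=\alpha(k)g_vk\m$ for $k\in G$. The element $g_v$ is unique modulo $Z(G_v)$, which is trivial if $v$ is central.

Let $e=uw$ with $w$ central. Then $\alpha e=g_we$, because $e$ is determined by $w$ and $G_e$. So $z_e=g_u\m g_w$ lies in the centralizer $C_e$ of $G_e$ in $G_u$, an abelian group. The elements $z_e$ define a homomorphism from the kernel to
\[\prod_{u\ \mathrm{outer}}\Bigl(\prod_{e\in E_u/G_u}C_e\Bigr)\Big/Z(G_u),\]
which is free abelian of finite rank. It is injective: if all $z_e$ are trivial, then $g_v$ is independent of $v$, and $\alpha$ is inner.
\end{proof}

A central vertex $w$ is \emph{frozen} if $\A$ has trivial image in $\Out(G_w)$. It is \emph{loose} if the following hold.
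\begin{enumerate}
\item[(L1)] If $x\in X$ and the pair $(x,w)$ is periodic, then $G_x\cap G_w$ is trivial, fixes an edge at $w$, or has finite index in $G_w$.
\item[(L2)] No pair of distinct edges at $w$ is periodic.
\end{enumerate}

\begin{prop}\label{loc}
Let $S$ be admissible, with every central vertex loose or frozen. Assume that the stabilizers of $X$ are all quasiconvex, or all non-trivial. Then there is a spread such that $X_w$ is finite for every loose vertex $w$.
\end{prop}

\begin{proof}
We first consider $x\in X$, an $\A_x$-invariant subtree $U$ with $U/G_x$ finite, and a central vertex $w$ with at least two incident edges in $U$. Put $K=G_x\cap G_w$. Since $\A=G\A_x$, a subgroup $\A'\supset G$ of finite index in $\A$ preserves the $G$-orbit of $(x,e)$ for every edge $e$ of $U$. In particular $(x,w)$ is periodic.

\medskip
\emph{Claim 1. If $w$ is loose, $K$ has finite index in $G_w$.}

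Suppose not. Let $e\in E_w$ be an edge of $U$. After composing with an element of $G$, any $a\in\A'$ fixes $x$ and $e$, hence also $w$.

If $K=1$, let $e'\ne e$ be another edge of $U$ at $w$. We have $a(x,e')=g(x,e')$ for some $g\in G$, and necessarily $g\in K$. So $a$ fixes $e'$. If $K\neq1$, by (L1) it fixes an edge $e'$ at $w$, which is unique, and we choose $e\ne e'$. Then $a$ normalizes $K$, so again it fixes $e'$. In both cases $(e,e')$ is periodic, contradicting (L2).

\medskip
\emph{Claim 2. Let $\A^1$ consist of the elements of $\A$ fixing $w$ and acting as the identity on $G_w$. If $G_x$ is quasiconvex, the $\A^1$-orbit of $x$ is finite.}

The group $\A^1$ fixes all edges at $w$. Let $e\neq e'$ be edges of $U$ at $w$, and let $a\in\A^1\cap\A'$. Then $ax=gx=g'x$ with $g\in G_e$ and $g'\in G_{e'}$. The stabilizer of $ax$ in $G_w$ is $K$, so $g$ and $g'$ normalize $K$. Also $g\m g'\in K$.

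If $K$ is non-abelian, (Q2) leaves finitely many possibilities for $gx$. If $K=1$, then $g=g'=1$. If $K$ is abelian and non-trivial, then $g$ and $g'$ commute. So if $g\ne1$, the element $g'$ preserves $e$, the only edge at $w$ fixed by $g$, and therefore $g'=1$. Thus $ax=x$ whenever $K$ is abelian. This proves the claim.

\medskip
We now define $U_x$ for $G_x\ne1$ as in Subsection \ref{sglue}. If $U_x$ contains a loose vertex $w$, then $G_x\cap G_w$ has finite index in $G_w$. This is Claim 1 if $G_x$ is not elliptic, and (L1) if it is elliptic, since then it fixes no edge.

Let $r$ be a hyperedge with $G_r=1$. We look for a vertex fixed by $\A_r$ which is not loose. If $I_r$ is empty, take an outer vertex on a bridge. Suppose that $I_r$ is not empty. It contains no loose vertex, because $\bigcap_iG_{y_i}=1$. So it is enough to show that $\A_r$ has a bounded orbit in $I_r$.

This is clear unless some central vertex $w$ has two incident edges in $I_r$. In that case $w$ is frozen, so $\A=G\A^1$. By Claim 2, the subgroup $\A^2\subset\A^1$ fixing all $y_i$ has finite index in $\A^1$. If $ga$ fixes $r$, with $g\in G$ and $a\in\A^2$, then $g\in\bigcap_iG_{y_i}=1$. Hence $\A_r\cap\A^2$ has finite index in $\A_r$, and it fixes $w$. This completes the choice of the trees $U_x$.

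Let $(S_x)$ be the associated spread, and let $w\in S_x$ be loose. If $w$ has two incident edges in $S_x$, Claim 1 shows that $G_x\cap G_w$ has finite index in $G_w$. Otherwise $w$ lies in one of the trees $U_{x'}$ whose convex hull is $S_x$. Then $G_{x'}$ is non-trivial and contained in $G_x$, and we get the same conclusion. So $X_w$ is a finite union of finite orbits.
\end{proof}

\subsection{Surface vertices}

\begin{lem}\label{surf}
Let $S$ be admissible, with abelian edge stabilizers. Let $w$ be a central vertex with $G_w=\pi_1(\Sigma)$, where $\Sigma$ is a compact hyperbolic surface with geodesic (possibly empty) boundary. Assume that the groups in $\Inc_w$ are exactly the boundary subgroups, and that every non-trivial periodic element of $G_w$ lies in one of them. Then $w$ is loose.
\end{lem}

\begin{proof}
The stabilizer of $w$ in $\A$ preserves the family of boundary subgroups, so it acts on $G_w$ by automorphisms induced by homeomorphisms of $\Sigma$.

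Suppose that $(x,w)$ is periodic and $K=G_x\cap G_w$ is non-trivial. Then $K$ is finitely generated by (Q3), and its conjugacy class in $G_w$ has finite orbit. If $K$ is cyclic, its generator is periodic, so $K$ fixes an edge. Otherwise consider the convex core of the cover of $\Sigma$ associated to $K$. A homeomorphism preserving $K$ lifts to this cover, and permutes the finitely many boundary curves of the core up to homotopy. These curves are therefore periodic, so they cover components of $\partial\Sigma$. Thus the core is the whole cover, and $K$ has finite index. This proves (L1).

If a pair of distinct edges $(e,e')$ at $w$ is periodic, so is every element of $\grp{G_e,G_{e'}}$, because $G_e$ and $G_{e'}$ are cyclic. This non-elementary Fuchsian group contains elements with crossing axes, and these do not lie in boundary subgroups. This proves (L2).
\end{proof}

\section{Finite classifying space}\label{clas}

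We prove Theorem \ref{graph} for hypergraphs. By Lemma \ref{red} we may assume that $X$ is reduced (this is automatic in case 2).

\subsection{The abelian case}\label{abel}

\begin{lem}\label{arith}
Let $P\subset GL(n,\Z)$ be a subgroup of the form $GL(n,\Z)\cap(1+\Lambda)$, with $\Lambda$ an additive group of integral matrices. Then $P$ is of type VF.
\end{lem}

\begin{proof}
We may replace $\Lambda$ by the additive span of $P-1$. It is then closed under products, since $(\beta-1)(\beta'-1)=(\beta\beta'-1)-(\beta-1)-(\beta'-1)$. So the invertible matrices in $1+\Lambda\otimes\mathbb C$ form an algebraic group $\mathbf P$ defined over $\Q$.

Let $\bar\Lambda$ be the set of integral matrices in $\Lambda\otimes\Q$, and choose $N\ge1$ with $N\bar\Lambda\subset\Lambda$. Then $P$ contains the level $N$ congruence subgroup of $\mathbf P(\Z)$. It is thus arithmetic, hence of type VF \cite{BS}.
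\end{proof}

Let $M$ be a free abelian group of finite rank, written additively, and let $Z$ be a hypergraph for $M$. Choose representatives $z$ of the orbits, with stabilizers $K_z$. An element $(\beta,f)$ of $\A(Z)$ is described by $b=\beta-1$ and by elements $t_z\in M$ such that $f(m\cdot z)=(\beta(m)+t_z)\cdot z$. These satisfy
\begin{equation}\label{lin}
b(K_z)\subset K_z,\qquad t_z-t_{z'}-b(m)\in K_{z'}\ \text{ if $m\cdot z'$ is an endpoint of $z$.}
\end{equation}
Conversely, any solution with $\beta=1+b$ invertible defines an element of $\A(Z)$, because $\beta(K_z)\subset K_z$ forces $\beta(K_z)=K_z$.

The solutions $(b,(t_z))$ of (\ref{lin}) form an additive group, and so do their first components. By Lemma \ref{arith}, $\Out(Z)$ is of type VF. This proves the theorem for $G$ abelian.

\subsection{The one-ended case}

Let $G$ be one-ended and non-abelian. We treat both cases of the theorem together.

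Consider the canonical abelian JSJ tree of $G$ relative to non-cyclic abelian subgroups, as described in \cite[Subsections 2.2 and 2.4]{GL}. It is $\Out(G)$-invariant. It is admissible, the outer vertices being those with abelian stabilizer. A central vertex is either \emph{rigid} or \emph{quadratically hanging}. At a rigid vertex, a subgroup of finite index of $\Out(G)$ has trivial image in $\Out(G_w)$. At a quadratically hanging vertex, $G_w$ is the fundamental group of a compact hyperbolic surface, and $\Inc_w$ is the family of its boundary subgroups.

In each of these surfaces, choose a maximal family of disjoint periodic simple closed geodesics, none of them in the boundary. Refine the tree along them. Each geodesic gives an outer vertex with cyclic stabilizer (an annulus or a M\"obius band), and each complementary piece gives a central vertex. The new tree $S$ is admissible, and is preserved by $\A$ after shrinking.

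Let $\Sigma$ be one of the pieces. If no closed geodesic of $\Sigma$ outside the boundary is periodic, the corresponding vertex is loose by Lemma \ref{surf}. Otherwise let $\gamma$ be a periodic one. It fills $\Sigma$: if not, $\gamma$ itself or a boundary curve of the subsurface that it fills would yield a new periodic simple geodesic. A filling geodesic has finite stabilizer in the mapping class group. So, after shrinking $\A$ again, every central vertex is loose or frozen. We fix a spread as in Proposition \ref{loc}.

For $w$ loose, let $M_w\subset\Out(G_w)$ be the image of $\ker\sigma_w$. By Lemma \ref{finite} it has finite index in $\Mc(\Inc_w)$, so it is of type VF. It also has finite index in $\Out(G_w;\Inc_w)$, because the incident edge groups are cyclic. For $w$ frozen, put $M_w=1$. The group
\[A_1=\{\Phi\in A^*\mid \rho_w(\Phi)\in M_w\text{ for all central }w\}\]
has finite index in $A^*$.

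Apply Lemma \ref{glue} with $\lambda_w\in\ker\sigma_w$ at one central vertex and $\lambda_v=1$ elsewhere. This shows that $\rho(A_1)$ contains each $M_w$. Therefore
\[\rho(A_1)=\prod_{w\ \mathrm{central}}M_w\ \times\ P,\]
where $P\subset\prod_{u\ \mathrm{outer}}GL(G_u)$ is the image of the group of those $\Phi\in A^*$ for which all central $\rho_w(\Phi)$ are trivial. By Lemma \ref{twist}, it remains to show that $P$ is of type VF.

For $w$ central, let $\Lambda_w\subset\prod_eO_e$ be the image under $\sigma_w$ of the kernel of $L_w\to\Out(G_w)$. By Lemma \ref{glue}, a family $(\beta_u)$ lies in $P$ if and only if it lifts to a family $\lambda_u\in L_u$ such that
\begin{equation}\label{comp}
\bigl(\sigma_{u,e}(\lambda_u)\bigr)_{e=uw}\in\Lambda_w\quad\text{for every central vertex $w$ of $\Gamma$.}
\end{equation}

Describe $\lambda_u$ by parameters $(b_u,(t_z))$ as in Subsection \ref{abel}, applied to $Z_u$. Among the orbit representatives $z$, include edges $e\in E_u$ and pairs $(x,e)$, with $x$ running over representatives of $X_e/G_e$. Condition (\ref{comp}) forces $b_u(G_e)=0$. When this holds, $\sigma_{u,e}(\lambda_u)$ is the class of the map translating the orbit $G_ex$ by $t_{(x,e)}-t_e\in G_e$. This class depends additively on the parameters.

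Since each $\Lambda_w$ is a subgroup, the parameters satisfying (\ref{lin}), $b_u(G_e)=0$ and (\ref{comp}) form an additive group. Projecting to the $b_u$, we see that $P$ has the form required in Lemma \ref{arith}. This proves the theorem for $G$ one-ended.

\subsection{The infinitely-ended case}

We now assume that $X$ has quasiconvex stabilizers and that $G$ is a non-trivial free product. We argue by induction on the minimal number of generators of $G$. By Grushko's theorem, the result is known for proper free factors.

Consider decompositions $G=G_1*\dots*G_n*F_p$ such that the $G_i$ are non-trivial, periodic, and different from $G$. The Grushko decomposition is one of them. Choose one with $(p,n)$ lexicographically minimal, and let $\F=\{G_i\}$. We may assume that $\A$ preserves the conjugacy class of each $G_i$.

A subgroup is \emph{peripheral} if it is trivial or conjugate into some $G_i$. A \emph{proper $(G,\F)$-free factor} is a non-peripheral vertex group in a non-trivial free splitting of $G$ in which the $G_i$ are elliptic. By minimality of $(p,n)$, no such factor is periodic.

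\subsubsection{The sporadic case}

Suppose that the decomposition is $G=G_1*G_2$ or $G=G_1*\Z$. Let $S$ be the Bass--Serre tree of the amalgam or HNN extension. Its edge stabilizers are trivial, its vertex stabilizers are the conjugates of the $G_i$, and it is invariant under $\Out(G;\F)$.

A non-trivial elliptic subgroup fixes a unique vertex, so $U_x$ is defined whenever $G_x\neq1$. Each edge of $S$ lies in only finitely many of these trees $U_x$. If $G_r=1$, then $r$ is determined within its orbit by its endpoints. So there are finitely many $G$-orbits of pairs $(gr,e)$ with $e\subset I_{gr}$, and $I_r$ is finite. Whether or not $I_r$ is empty, $\A_r$ fixes a vertex, and we get a spread.

The groups $O_e$ are trivial, so $\A^*$ maps onto $\prod_vL_v$ by Lemma \ref{glue}. Let $L_v'$ be the image of $L_v$ in $\A(E_v)/G_v$. The graph $Z_v$ has quasiconvex stabilizers, so $L'_v$ is of type VF by induction and Lemma \ref{pointed}.

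We claim that $(\alpha,f)\in\A^*$ has trivial image in $\prod_vL'_v$ if and only if $\alpha$ is inner. One direction is clear. For the other, $\alpha$ acts on each $E_v$ as some $g_v\in G$. Since edge stabilizers are trivial, $g_v=g_w$ for adjacent vertices. So $\alpha$ acts on $S$ as a single element of $G$, and it is inner because $G$ acts faithfully. Thus $A^*\simeq\prod_vL'_v$ is of type VF.

\subsubsection{An arational tree}

We now assume that $\F$ is not sporadic. The following statement collects known results.

\begin{thm}[Guirardel--Horbez, Horbez]\label{gh}
Let $A\subset\Out(G;\F)$ be a subgroup under which no conjugacy class of proper $(G,\F)$-free factors has finite orbit. Then there exist $\Phi\in A$ and a non-trivial minimal action of $G$ on an $\mathbb R$-tree $T$, with the following properties.
\begin{enumerate}
\item No non-zero power of $\Phi$ preserves the conjugacy class of a proper $(G,\F)$-free factor.
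\item There is $\lambda\neq1$ such that every representative $\alpha$ of $\Phi^k$ is realized by an $\alpha$-equivariant homothety of $T$ of ratio $\lambda^k$.
\item The $G_i$ are elliptic and arc stabilizers are trivial. The action is mixing: every arc is covered by finitely many translates of any given non-degenerate arc.
\item Either all point stabilizers are peripheral, or $T$ is of \emph{surface type}. In the second case $G$ is the fundamental group of a graph of groups with vertex groups $G_1,\dots,G_n$ and $\pi_1(\Sigma)$, for $\Sigma$ a compact hyperbolic surface. One boundary component $b_0$ is unused, and each of the others is attached by a single edge to some $G_i$. Elements of $\pi_1(\Sigma)$ outside boundary subgroups are hyperbolic in $T$, and the non-peripheral point stabilizers are the conjugates of $\grp{b_0}$.
\end{enumerate}
\end{thm}

Here are the sources. Since $G$ is toral relatively hyperbolic, \cite[Theorem 1]{GH22} provides $\Phi$ as in 1, with no finite generation assumption on $A$. By Theorems 3 and 5 of \cite{GH22}, $\Phi$ preserves an equivalence class of arational trees. Up to homothety such a class is a finite-dimensional simplex \cite{GH19}, so a power of $\Phi$ fixes the homothety class of an arational tree $T$. The ratio is not $1$ by \cite[Corollary 6.12]{GH22}. Assertions 3 and 4 hold for all arational trees; see \cite[Section 4]{Ho1} and \cite[Section 11]{GH19}. The orbifolds that appear there are surfaces here, as $G$ is torsion-free.

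We apply the theorem to the image of $\A$, and replace $\Phi$ by a power whenever $\A$ is shrunk. Since $\lambda\neq1$, periodic elements of $G$ are elliptic in $T$.

\subsubsection{An invariant simplicial tree}

\begin{prop}\label{tree}
After shrinking, $\A$ preserves an admissible tree $S$ with a single orbit of central vertices $w$, all of them loose. Outer stabilizers are cyclic or conjugate to a $G_i$. Either the groups in $\Inc_w$ are cyclic, or $G_w=G_{e_1}*\dots*G_{e_k}*F_q$ for suitable representatives $e_j$ of the $G_w$-orbits in $E_w$.
\end{prop}

\begin{proof}[Proof when some non-peripheral element is periodic]
In this case $T$ is of surface type, and $\grp{b_0}$ is periodic. Take the graph of groups of Theorem \ref{gh}, and attach a terminal vertex carrying $\grp{b_0}$ to the unused boundary component. Its Bass--Serre tree $S$ is admissible, with central stabilizer $G_w=\pi_1(\Sigma)$.

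We show that $S$ is preserved by any automorphism preserving the conjugacy classes of $\grp{b_0}$ and of the $G_i$. Let $S'$ be the image of $S$. It has the same outer stabilizers as $S$, so the boundary subgroups of $G_w$ are elliptic in $S'$. If $G_w$ were not elliptic in $S'$, some essential simple closed curve of $\Sigma$, not parallel to the boundary, would fix an edge of $S'$ \cite[III.2.6]{MS}. It would then lie in an outer stabilizer. This is impossible, because it fixes no vertex of $S$ other than $w$.

So $G_w$ fixes a vertex of $S'$, which must be central. By symmetry, $S$ and $S'$ have the same central stabilizers. Adjacency is determined by stabilizers, so $S'=S$. Finally, $w$ is loose by Lemma \ref{surf}, since periodic elements are elliptic in $T$.
\end{proof}

\begin{proof}[Proof when all periodic elements are peripheral]
Let $R$ be a minimal simplicial $G$-tree with trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $G_i$. A finitely generated non-peripheral subgroup $K$ has a minimal subtree $R_K$, and $R_K/K$ is finite.

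\medskip
$\bullet$ \emph{The central group.} Call a subset $\xi\subset X$ \emph{large} if $\bigcap_{x\in\xi}G_x$ is not peripheral (the empty set is large). This intersection then contains an element which is hyperbolic in $R$, so the trees $R_{G_x}$, $x\in\xi$, have an edge in common. A given edge of $R$ lies in $R_{G_x}$ for only finitely many $x$. Hence large sets are finite, and they form finitely many $G$-orbits. In particular they are periodic.

Let $\xi$ be a maximal large set, and let $H$ be its setwise stabilizer in $G$. It contains $\bigcap_{x\in\xi}G_x$ with finite index, so it is quasiconvex and non-peripheral. We may assume that $\A$ preserves its conjugacy class. Maximality of $\xi$ implies:
\begin{enumerate}
\item[(a)] for every $x\in X$, the group $G_x\cap H$ is peripheral or has finite index in $H$;
\item[(b)] if $g\notin H$, the group $H\cap gHg\m$ is peripheral.
\end{enumerate}
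The group $H$ is not cyclic, since its generator would be periodic. So it is non-abelian, and it is not elliptic in $T$. Let $T_H\subset T$ be its minimal subtree. Choose a representative $\alpha$ of $\Phi$ with $\alpha(H)=H$, and let $h$ be the associated homothety. Then $h(gT_H)=\alpha(g)T_H$ for all $g$.

\medskip
$\bullet$ \emph{If $g\notin H$, then $T_H\cap gT_H$ has at most one point.} We begin in $R$. There are finitely many $G$-orbits of triples $(e,gH,g'H)$ with $e$ an edge of $gR_H\cap g'R_H$. So there are finitely many orbits of pairs of distinct cosets whose trees share an edge. For each such pair, $gHg\m\cap g'Hg'^{-1}$ acts on $gR_H\cap g'R_H$ with finite quotient. This group is elliptic by (b), so the intersection is bounded. Thus there is $D$ such that $R_H\cap gR_H$ has diameter at most $D$ for all $g\notin H$.

Let $\pi:R\to T$ be an equivariant map which is linear on edges. It is Lipschitz, and it has bounded cancellation \cite[Section 3]{Ho2}: there is $C$ such that $\pi([a,b])$ lies within distance $C$ of $[\pi(a),\pi(b)]$ for all $a,b$. Also $\pi(R_H)\supset T_H$.

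Fix $g\notin H$. Let $J=R_H\cap gR_H$ if this is non-empty, and otherwise let $J$ be a point of the bridge between the two trees. Given $z\in T_H\cap gT_H$, choose preimages $a\in R_H$ and $b\in gR_H$. The segment $[a,b]$ meets $J$, so $z$ is within distance $C$ of $\pi(J)$. The diameter of $T_H\cap gT_H$ is therefore bounded independently of $g\notin H$.

But $h^k$ maps $T_H\cap gT_H$ to $T_H\cap\alpha^k(g)T_H$, and $\alpha^k(g)\notin H$. As $\lambda\neq1$ and $k\in\Z$ is arbitrary, the diameter is zero.

\medskip
$\bullet$ \emph{The tree $S$.} By mixing, every arc of $T$ is covered by finitely many translates of a closed arc of $T_H$. Together with the previous step, this shows that $T_H$ is closed and that its translates form a transverse covering of $T$. The stabilizer of $T_H$ is $H$.

Define a bipartite graph $S$ as follows. Central vertices are the translates of $T_H$. Outer vertices are the points $p\in T$ which lie in two translates or are fixed by a conjugate of some $G_i$. We join $p$ to each translate containing it. This is the skeleton of the covering, with some terminal vertices added, so it is a tree \cite[Lemma 4.7]{Gu}.

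The minimal subtree of $S$ contains a central vertex, hence all of them. Any other vertex is terminal, and is fixed by a conjugate of some $G_i$ together with its edge. So $S/G$ is finite. If an edge had trivial stabilizer, it would lie in the minimal subtree. Collapsing the other orbits of edges would give a one-edge free splitting in which the $G_i$ are elliptic, invariant under a power of $\Phi$. As $\F$ is not sporadic, one of its vertex groups would be a proper $(G,\F)$-free factor. This contradicts the first assertion of Theorem \ref{gh}. So edge stabilizers are non-trivial.

Let $p$ be an outer vertex. If $G_p$ were not peripheral, it would be cyclic, and $p$ would lie in two translates $gT_H$ and $g'T_H$. The stabilizers of the two corresponding edges would have a non-peripheral element in common, contradicting (b). So $G_p$ is peripheral. Since arc stabilizers of $T$ are trivial, the outer vertices correspond bijectively to the conjugates of the $G_i$. For the same reason, $p\in gT_H$ if and only if $G_p\cap gHg\m\ne1$.

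Thus $S$ depends only on the conjugacy classes of $H$ and of the $G_i$, so $\A$ preserves it. Let $w$ be the vertex $T_H$. The groups in $\Inc_w$ are the non-trivial intersections of $H$ with conjugates of the $G_i$. Hence $S$ is admissible, and the free product decomposition of $G_w=H$ is given by Kurosh's theorem.

\medskip
$\bullet$ \emph{The vertex $w$ is loose.} Condition (L1) follows from (a). If a pair of distinct edges at $w$ were periodic, a representative of a non-zero power of $\Phi$ would fix their outer endpoints. The associated homothety would fix two distinct points of $T$, which is impossible since $\lambda\neq1$.
\end{proof}

\subsubsection{End of the proof}

Let $S$ be as in Proposition \ref{tree}, and fix a spread as in Proposition \ref{loc}, so that $X_w$ is finite. By induction, or by the abelian case, the group
\[Q=\prod_{u\ \mathrm{outer}}\Out(Z_u)\]
is of type VF. Let $\theta=\prod_u\rho_u:A^*\to Q$. Lemmas \ref{glue} and \ref{finite} give two facts:
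\begin{itemize}
\item $\theta(A^*)$ has finite index in $Q$, because the image of $\sigma_w$ has finite index;
\item $\rho_w(\ker\theta)$ contains a subgroup of finite index of $\Mc(\Inc_w)$, as one sees by taking all $\lambda_u$ trivial and $\lambda_w\in\ker\sigma_w$.
\end{itemize}

By Theorem \ref{gl}, $\Out(G_w;\Inc_w)$ has a subgroup $O^1$ of finite index such that $O^1\cap\Mc(\Inc_w)$ is of type F. (Use the first assertion of that theorem if the incident edge groups are cyclic, and the second otherwise.) The groups $\Out(G_e)$ are virtually torsion-free. So there is a subgroup $A'\subset A^*$ of finite index such that $\theta(A')$ is of type F, $\rho_w(A')\subset O^1$, and the image of $A'$ in each $\Out(G_e)$ is torsion-free.

Let $N=A'\cap\ker\theta$. An element of $N$ acts on an edge group $G_e$ as conjugation by an element of $N(G_e)$. By (Q2) its image in $\Out(G_e)$ has finite order, so it is trivial. Hence $\rho_w(N)$ is contained in $O^1\cap\Mc(\Inc_w)$. The index is finite by the second fact above, so $\rho_w(N)$ is of type F.

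The kernel of $\rho_w$ on $N$ is free abelian of finite rank by Lemma \ref{twist}. Thus $N$ is of type F, and so is $A'$. This completes the proof of Theorem \ref{graph}.\qed

\section{Proof of the other results}\label{other}

\begin{proof}[Proof of Theorems \ref{main}, \ref{trees} and \ref{fg}]
By Theorem \ref{gl}, $\Mc(\calh)$ is the stabilizer of finitely many conjugacy classes $[c_j]$, with $c_j\neq1$. Let $X$ be the disjoint union of the trees $T_i$ (if any), of the sets $G/K$ for $K\in\calk$ non-trivial, and of the sets $G/\grp{c_j}$.

The operation $\Out(\cdot)$ turns disjoint unions into intersections, and $\Out(G/K)$ is the stabilizer of the conjugacy class of $K$. So $\Out(X)$ is commensurable with the group under consideration. If the groups of $\calk$ and the edge stabilizers are quasiconvex, then by (Q3) so are all stabilizers of $X$. The first case of Theorem \ref{graph} applies.

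If they are only finitely generated and $G$ is one-ended, edge stabilizers are non-trivial, and the second case applies. In a limit group, every finitely generated subgroup is quasiconvex \cite{Da2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aut}]
Let $X$ have vertex set $\bigsqcup_jG/K_j$ and one free orbit of hyperedges $E=Gz$. The endpoints of $z$ are all the cosets $K_j$ and $g_jK_j$. Normalizing by $f(z)=z$ identifies $\A(E)/G$ with $\Aut(G)$. The image of $\A(X)$ then consists of the automorphisms preserving every $K_j$ and every $g_jK_j$. An automorphism preserving $g_jK_j$ also preserves $K_j$, so the first assertion follows from Theorem \ref{graph} and Lemma \ref{pointed}.

In particular, the setwise and pointwise stabilizers of $K$ in $\Aut(G)$ are of type VF (for the latter, use cosets of the trivial group). The quotient of a group of type $F_\infty$ by a normal subgroup of type $F_\infty$ is of type $F_\infty$ \cite[Section 7.2]{Ge}. So the group of automorphisms of $K$ which extend to $G$ is of type $F_\infty$. The same holds for its quotient by the inner automorphisms, which form a group that is trivial or isomorphic to $K$.
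\end{proof}

\begin{proof}[Proof of Proposition \ref{cex}]
Let $Q=\grp{a,t\mid tat\m=a^2}$. The normalizer of $\grp a$ in $Q$ is $\Z[1/2]$, which is not finitely generated. The Rips construction \cite{Ri} gives an exact sequence
\[1\to R\to G_1\to Q\to1\]
with $G_1$ torsion-free hyperbolic and $R$ finitely generated. Let $K\subset G_1$ be the preimage of $\grp a$. It is finitely generated, but its normalizer $N$ in $G_1$ is not.

The group $G_1$ does not split over a trivial or cyclic subgroup. Indeed, consider a minimal tree for such a splitting. The normal subgroup $R$ is not cyclic, so it cannot act trivially, and is therefore not elliptic. Being finitely generated, it acts with finite quotient. An edge stabilizer then maps onto a subgroup of finite index of $Q$, which is absurd. It follows that $\Out(G_1)$ is finite \cite{Pa,BF}.

Let $G=G_1*G_2$, with $G_2$ a copy of $G_1$. The group $\Out(G)$ contains $\Aut(G_1)\times\Aut(G_2)$ with index $2$. Hence it contains $G_1\times G_2$ with finite index, where $(g_1,g_2)$ acts on $G_i$ as conjugation by $g_i$. Let $\hat K=K*G_2$. The element $(g_1,g_2)$ sends it to $K'*G_2$, with $K'=g_1Kg_1\m$.

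Suppose that $k\hat Kk\m=K'*G_2$. By Kurosh's theorem $kG_2k\m$ is conjugate to $G_2$ within $K'*G_2$. As $G_2$ is its own normalizer, $k\in K'*G_2$. So $\hat K=K'*G_2$, and intersecting with $G_1$ gives $K'=K$. Thus $\Out(G;\{\hat K\})$ contains $N\times G_2$ with finite index, and it is not finitely generated.

Finally, let $T$ be the Bass--Serre tree of $G=G_1*_K\hat K$. The group $\Out(T)$ contains $N\times G_2$, and a subgroup of finite index of $\Out(T)$ is contained in $\Out(G;\{\hat K\})$. So $\Out(T)$ is not finitely generated either.
\end{proof}

\begin{thebibliography}{AGHW}\small
\bibitem[Ab]{Ab} A. Abgrall, Relative untwisted outer space for right-angled Artin groups, arXiv:2503.09588.
\bibitem[AGM]{AGM} I. Agol, D. Groves, J. F. Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, \emph{Geom. Topol.} 13 (2009).
\bibitem[AGHW]{AGHW} N. Andrew, Y. Guerch, C. Horbez, R. D. Wade, Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups, arXiv:2611.04581.
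\bibitem[Ba]{Ba} H. Bass, Covering theory for graphs of groups, \emph{J. Pure Appl. Algebra} 89 (1993).
\bibitem[BF]{BF} M. Bestvina, M. Feighn, Stable actions of groups on real trees, \emph{Invent. Math.} 121 (1995).
\bibitem[BFH1]{BFH97} M. Bestvina, M. Feighn, M. Handel, Laminations, trees, and irreducible automorphisms of free groups, \emph{Geom. Funct. Anal.} 7 (1997).
\bibitem[BFH2]{BFH23} M. Bestvina, M. Feighn, M. Handel, A McCool Whitehead type theorem for finitely generated subgroups of $\Out(F_n)$, \emph{Ann. H. Lebesgue} 6 (2023).
\bibitem[BS]{BS} A. Borel, J.-P. Serre, Corners and arithmetic groups, \emph{Comment. Math. Helv.} 48 (1973).
\bibitem[CV]{CV} M. Culler, K. Vogtmann, Moduli of graphs and automorphisms of free groups, \emph{Invent. Math.} 84 (1986).
\bibitem[Da1]{Da1} F. Dahmani, Classifying spaces and boundaries for relatively hyperbolic groups, \emph{Proc. London Math. Soc.} 86 (2003).
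\bibitem[Da2]{Da2} F. Dahmani, Combination of convergence groups, \emph{Geom. Topol.} 7 (2003).
\bibitem[Ge]{Ge} R. Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.
\bibitem[Gu]{Gu} V. Guirardel, Limit groups and groups acting freely on $\mathbb R^n$-trees, \emph{Geom. Topol.} 8 (2004).
\bibitem[GH1]{GH19} V. Guirardel, C. Horbez, Algebraic laminations for free products and arational trees, arXiv:1709.05664.
\bibitem[GH2]{GH22} V. Guirardel, C. Horbez, Boundaries of relative factor graphs and subgroup classification for automorphisms of free products, \emph{Geom. Topol.} 26 (2022); arXiv:1901.05046.
\bibitem[GL1]{GL} V. Guirardel, G. Levitt, McCool groups of toral relatively hyperbolic groups, arXiv:1408.0418. Numbering refers to the 2014 version.
\bibitem[GL2]{GL2} V. Guirardel, G. Levitt, Splittings and automorphisms of relatively hyperbolic groups, \emph{Groups Geom. Dyn.} 9 (2015).
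\bibitem[Ho1]{Ho1} C. Horbez, The Tits alternative for the automorphism group of a free product, arXiv:1408.0546.
\bibitem[Ho2]{Ho2} C. Horbez, The boundary of the outer space of a free product, \emph{Israel J. Math.} 221 (2017).
\bibitem[Hr]{Hr} G. C. Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010).
\bibitem[KM]{KM} S. Krsti\'c, J. McCool, The non-finite presentability of $IA(F_3)$ and $GL_2(\Z[t,t\m])$, \emph{Invent. Math.} 129 (1997).
\bibitem[Le]{Le} G. Levitt, Automorphisms of hyperbolic groups and graphs of groups, \emph{Geom. Dedicata} 114 (2005).
\bibitem[Mc]{Mc} J. McCool, Some finitely presented subgroups of the automorphism group of a free group, \emph{J. Algebra} 35 (1975).
\bibitem[MS]{MS} J. Morgan, P. Shalen, Valuations, trees, and degenerations of hyperbolic structures I, \emph{Ann. of Math.} 120 (1984).
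\bibitem[OA]{OA} OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, September 2026, github.com/openai/math.
\bibitem[Pa]{Pa} F. Paulin, Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees, in \emph{Arboreal group theory}, Springer, 1991.
\bibitem[Ri]{Ri} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982).
\end{thebibliography}

\end{document}
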